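\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\pointer}{\par\smallskip\noindent\qquad$\blacktriangleright$\ }

\begin{document}

\title{A short proof of the sharp genus bound for normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed, connected, orientable normal surface with $q\ge 1$ quadrilaterals in a compact, orientable 3--manifold has genus $g\le 2q-1$. We prove this by cutting a neighbourhood of its 1--skeleton into planar pieces along $2q$ arcs. Equality occurs in the 3--sphere for every $q$. In particular, the bound $2g\le 3q$ stated by Jaco, Johnson, Spreer and Tillmann is false in general. Our argument proves that bound whenever at most two quadrilaterals have a pair of opposite sides that are loops.
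\end{abstract}

\maketitle

\section{Introduction}

The normal surfaces of Kneser~\cite{Kneser} and Haken~\cite{Haken} are assembled from triangles and quadrilaterals inside the tetrahedra of a triangulated 3--manifold. Triangles alone only produce vertex links, so it is natural to ask how large the genus $g$ of a closed, orientable normal surface with $q$ quadrilaterals can be. Kalelkar~\cite{Kalelkar} showed that $2g\le 7q$. The main theorem of Jaco, Johnson, Spreer and Tillmann \cite[Theorem~3]{JJST} asserts that
\begin{equation}\label{eq:old}
2g\le 3q
\end{equation}
for every closed, connected, orientable normal surface in a triangulated, compact, orientable 3--manifold.

This paper set out to simplify the proof of \eqref{eq:old}. However, \emph{the inequality cannot be proved at full strength, because it is false}: there is an 11--tetrahedron triangulation of the 3--sphere containing a normal surface of genus five with three quadrilaterals. We know of no earlier counterexample or correction. What we prove instead is that, for $q\ge1$,
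\[
g\le 2q-1, \qquad\text{and more precisely}\qquad 2g\le 3q+\ell-2,
\]
where $\ell$ counts the quadrilaterals in which two opposite sides are loops. The first bound is sharp for every $q$. The second gives \eqref{eq:old} whenever $\ell\le 2$, for instance in all simplicial triangulations.

The two arguments in \cite{JJST} decompose the surface into regions, collapse edges to make the triangle regions simply connected, and count the edges of a spine. The error is in the collapsing step (Remark~\ref{rem:gap}). The proof in Section~\ref{sec:bounds} needs none of these steps. It observes that the 1--skeleton of the surface is a union of two planar graphs, and that $2q$ cuts separate them.

Several ingredients come from earlier work. The two graphs consist of the \emph{short} and the \emph{long} edges, which are used in \cite{JJST} following Cooper and Tillmann~\cite{CT}. Their planarity is proved with the height function that Kalelkar~\cite{Kalelkar} applies to triangle regions. Graphs of normal arcs are also compared with vertex links in Spreer's traces~\cite{Spreer} and in \cite[Corollary~8 and Lemma~31]{JJST}. The new steps are to embed a neighbourhood of each component of either graph in a vertex link, and to cut rather than collapse.

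Section~\ref{sec:applications} shows that the genus bounds behind both applications in \cite{JJST} remain true.

\pointer We reprove the bounds for incompressible surfaces and for splitting surfaces of a product $F\times I$. The latter is used in \cite{JJST} to determine the minimal triangulations of $F\times I$.

\pointer For a normal surface with $f_0$ vertices in a combinatorial 3--manifold, we obtain $g\le f_0-2$. This improves the bound $2g<7f_0$ of \cite[Theorem~28]{JJST}, which is applied there to the polyhedral realisation problem.

\smallskip
The counterexamples are in Section~\ref{sec:examples}, which can be read on its own. No proof below relies on a result of \cite{JJST}.

\section{Preliminaries}

\subsection{Triangulations and normal surfaces}

Throughout, $M$ is a compact, oriented 3--manifold. As in \cite{JJST}, triangulations are semi-simplicial: $M$ is obtained from finitely many tetrahedra by pairing faces, and the quotient map is injective on the interior of each simplex. Every vertex link is a sphere or a disc.

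A \emph{normal surface} $S$ is a properly embedded surface meeting each tetrahedron in disjoint \emph{normal discs}. These are triangles, which separate one vertex from the other three, and quadrilaterals, which separate two vertices from the other two. They give $S$ a cell structure whose vertices lie on edges of $M$ and whose edges are \emph{normal arcs}, each cutting a corner off a face of $M$. We write $q(S)$ for the number of quadrilaterals and $g(S)$ for the genus. A quadrilateral is \emph{pinched} if two of its opposite sides are loops in $S$, and $\ell(S)$ is the number of pinched quadrilaterals.

\subsection{Short and long edges}

Let $S$ be a closed, oriented normal surface. The orientations of $M$ and $S$ determine a transverse orientation. An edge of $S$ is \emph{short} if the transverse orientation points into the corner that it cuts off, and \emph{long} otherwise. The three sides of a triangle have the same type, and the sides of a quadrilateral alternate in type.

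Let $G_+$ be the graph formed by all vertices of $S$ and the short edges, and $G_-$ the graph formed by all vertices and the long edges. A surface is \emph{planar} if each of its components embeds in the 2--sphere.

\begin{lemma}[Two planar graphs]\label{lem:planar}
Each of $G_+$ and $G_-$ has a planar regular neighbourhood in $S$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider a component $H$ of $G_+$. Choose the vertex links so small that they miss $S$. From a vertex $x$ of $S$, walk along the edge of $M$ through $x$ in the direction of the transverse orientation. Let $\pi(x)$ be the point where this walk reaches a vertex link, and let the \emph{height} of $x$ be the number of points of $S$ passed on the way. Then $x$ is determined by $\pi(x)$ and its height.

A short edge slides across its corner to an edge of a vertex link, so $\pi$ extends to a map from $H$ to the 1--skeleton of a link. The corner meets $S$ only in parallel arcs, so both ends of the short edge have the same height. Hence the height is constant on $H$, and $\pi$ is injective on the vertices of $H$.

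The ends of edges of $S$ at $x$, and those of the link at $\pi(x)$, both correspond bijectively to the faces met in one turn around the edge of $M$ through $x$. Thus $\pi$ embeds $H$ in the link. If the link is transversely oriented towards its vertex, then $\pi$ also preserves the anticlockwise order of the edges at each vertex of $H$. These cyclic orders determine the regular neighbourhood of $H$, which therefore embeds in a sphere or a disc.
\end{proof}

\section{Bounds on the genus}\label{sec:bounds}

\subsection{Closed orientable surfaces}

\begin{theorem}[Sharp bound for closed normal surfaces]\label{thm:genus}
Let $S$ be a closed, connected, orientable normal surface in a triangulated, compact, orientable 3--manifold. If $q(S)=0$, then $S$ is a sphere. Otherwise
\[
g(S)\le 2q(S)-1 .
\]
\end{theorem}

\pointer Example~\ref{ex:family} attains equality for every $q\ge2$. For $q=1$, so does the torus of \cite[Example~1]{JJST}.

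\begin{proof}
Write $g=g(S)$ and $q=q(S)$. Let $N$ be a regular neighbourhood in $S$ of the 1--skeleton, made of one disc for each vertex and one short or long band for each edge. It is obtained from $S$ by making a hole in each normal disc, so it is connected and has genus $g$.

As one goes around a vertex disc, the type of the bands changes exactly at the corners of quadrilaterals. In each vertex disc that meets both types, cut off every maximal run of consecutive long bands by a chord, drawn from the corner before the run to the corner after it. The chords are disjoint, and each of the $4q$ quadrilateral corners is an end of exactly one chord. So there are $2q$ chords.

After cutting, no component contains bands of both types. Each component therefore embeds in a regular neighbourhood of $G_+$ or $G_-$, and is planar by Lemma~\ref{lem:planar}. If $q=0$, then nothing was cut and $g=0$. If $q\ge1$, then both types occur and there are at least two components. A cut along an arc lowers the total genus by at most one, and a cut that disconnects a component does not lower it. Hence $g\le 2q-1$.
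\end{proof}

\subsection{A refinement}

Making the same cuts in a suitable order shows that only pinched quadrilaterals can cause \eqref{eq:old} to fail.

\begin{theorem}[Bound in terms of pinched quadrilaterals]\label{thm:pinched}
Let $S$ be as in Theorem~\ref{thm:genus}, with $q(S)\ge1$. Then
\[
2g(S)\le 3q(S)+\ell(S)-2 .
\]
In particular, $2g(S)\le 3q(S)$ if $\ell(S)\le 2$.
\end{theorem}

\pointer If no face of the triangulation has two of its edges identified, then no edge of $S$ is a loop, and $\ell(S)=0$.

\pointer Example~\ref{ex:eleven} shows that $\ell(S)\le2$ cannot be weakened to $\ell(S)\le 3$.

\begin{proof}
Let $K$ be the graph with a vertex for each quadrilateral and an edge for each chord, and let $k$ be its number of components. Cut first along the $q-k$ chords of a spanning forest of $K$. Each of these cuts joins two different boundary circles, and so changes neither the genus nor the number of components. There remain $q+k$ cuts, and the previous count gives $g\le q+k-1$.

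Suppose that a single quadrilateral forms a component of $K$, so that two chords join its corners in pairs. Read anticlockwise around the vertex disc, a chord joins a change from short to long to a change from long to short. These two kinds of corner alternate around a quadrilateral, so each of the two chords joins adjacent corners. Both ends of a chord are at the same vertex of $S$, so the quadrilateral is pinched. Thus at most $\ell=\ell(S)$ components of $K$ have only one vertex. This gives $2k\le q+\ell$, and the result follows.
\end{proof}

\section{Two applications}\label{sec:applications}

\subsection{Incompressible surfaces and products}

The following bounds are stated in \cite[Corollaries 8 and 9]{JJST}, where they are derived from the collapsing argument.

\begin{corollary}[Bounds for incompressible and splitting surfaces]
Let $S$ be a closed, connected, orientable normal surface in $M$.
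\begin{enumerate}
\item[(a)] If $S$ is incompressible, then $2g(S)\le q(S)$.
\item[(b)] If $M=F\times I$ for a closed, connected, orientable surface $F$, and $S$ separates the two boundary components, then $2g(F)\le q(S)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the notation of the proof of Theorem~\ref{thm:genus}, let $W\subset S$ be the union of the $q$ discs removed from the quadrilaterals and a thin strip along each chord. Its complement consists of the planar pieces of $N$, with the holes in the triangles filled in. Each curve of $\partial W$ is homotopic into $G_+$ or $G_-$, and from there slides into a vertex link. So it is null-homotopic in $M$.

A component of $W$ with $m$ discs has $2m$ strips, and hence Euler characteristic $-m$. It has at least two boundary circles, because it borders pieces of both types. Its genus is therefore at most $m/2$. Thus $\partial W$ cuts $S$ into surfaces that each have genus at most $q/2$.

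(a) By the loop theorem, $S$ is $\pi_1$--injective, so every curve of $\partial W$ bounds a disc in $S$. One of the surfaces into which $\partial W$ cuts $S$ then has genus $g(S)$.

(b) The projection $S\to F$ has degree $\pm1$. Cut $S$ along $\partial W$ and cap both copies of each curve using the same null-homotopy. This gives maps from closed surfaces of genus at most $q/2$ to $F$, with degrees summing to $\pm1$. One of them has non-zero degree, so its domain has genus at least $g(F)$.
\end{proof}

\subsection{Genus and the number of vertices}

Let $f_i(S)$ be the number of $i$--cells of $S$.

\begin{corollary}[Bound in terms of vertices]
Let $S$ be a closed, connected, orientable normal surface in $M$. If the triangulation of $M$ is simplicial, then $g(S)\le f_0(S)-2$.
\end{corollary}

\pointer The inequality $g(S)<f_0(S)$ is noted in \cite[Remark~32]{JJST} as a consequence of a conjecture from \cite{Spreer}.

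\begin{proof}
The 1--skeleta of the vertex links are simple planar graphs. By the proof of Lemma~\ref{lem:planar}, so are $G_+$ and $G_-$. Each has $f_0\ge3$ vertices, so $f_1\le 2(3f_0-6)$. Normal discs have at most four sides, so $f_2\ge f_1/2$. Hence
\[
2g-2=f_1-f_2-f_0\le \tfrac12 f_1-f_0\le 2f_0-6. \qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The following family is modelled on the six-tetrahedron triangulation of \cite[Example~5]{JJST}, which contains a surface with $g=3$ and $q=2$.

\begin{example}[$g=2q-1$ in the 3--sphere]\label{ex:family}
Let $n\ge2$, and let $D$ be a polygon with vertices $a_1,b_1,\dots,a_n,b_n$ in cyclic order, with indices taken modulo $n$. Triangulate $D$ by diagonals, so that it has $2n-2$ triangles and $4n-3$ edges. Its suspension $B$, with apices $p$ and $p'$, is a ball made of $4n-4$ tetrahedra. Take $n$ further tetrahedra $T_1,\dots,T_n$, each with vertices $0,1,2,3$. For each $i$, make the following face pairings, matching vertices in the order written:
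\begin{enumerate}
\item[(i)] $(p\,b_i\,a_{i+1})\leftrightarrow(p'\,b_i\,a_{i+1})$;
\item[(ii)] $T_i(023)\leftrightarrow(p\,a_i\,b_i)$ and $T_i(123)\leftrightarrow(p'\,a_i\,b_i)$;
\item[(iii)] $T_i(012)\leftrightarrow T_i(301)$.
\end{enumerate}
The result $M_n$ has $5n-4$ tetrahedra and no unpaired faces.

\smallskip\noindent\textbf{The manifold.}
Orient $B$ so that $\partial B$ is the sum of the terms $(p\,x\,y)-(p'\,x\,y)$ over the cyclically directed sides $xy$ of $D$. Since $\partial T_i=(123)-(023)+(301)-(012)$, each pairing matches faces of opposite signs. So $M_n$ is orientable.

The pairings identify $T_i(23)$ with $a_ib_i$, and leave the edges of $D$ distinct. All other edges fall into the $n$ classes
\[
e_i=\{\,pa_i,\ p'a_i,\ b_ip,\ b_ip',\ T_i(01),\ T_i(02),\ T_i(12),\ T_i(30),\ T_i(31)\,\}.
\]
Every pairing respects the directions shown, so no edge is identified with itself in reverse. Thus $M_n$ has $5n-3$ edges, and the list also shows that it has a single vertex. The link of this vertex is a closed, connected surface of Euler characteristic
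\[
2(5n-3)-6(5n-4)+4(5n-4)=2 .
\]
Hence $M_n$ is a closed, orientable 3--manifold.

The edges generate $\pi_1(M_n)$. The face $T_i(012)$ gives $e_i^2=e_i$, so each $e_i$ is trivial. The faces $(p\,x\,y)$ then show that every edge $xy$ of $D$ is trivial. So $M_n$ is simply connected, and is the 3--sphere by Perelman's solution of the Poincar\'e conjecture~\cite{MT}. Only simple connectivity is used below.

\smallskip\noindent\textbf{The surface.}
In each tetrahedron of $B$, place two parallel triangles cutting off the apex $p$ or $p'$. In each $T_i$, place a triangle at $0$, a triangle at $1$, and a quadrilateral separating $0,1$ from $2,3$.

Every face of $B$ containing an apex now has exactly two arcs, both cutting off that apex, and the faces in $D$ have none. The face $T_i(023)$ has two arcs at $0$, and $T_i(123)$ has two arcs at $1$. The faces $T_i(012)$ and $T_i(301)$ each have one arc at every corner. So the discs match up to form a closed normal surface $S_n$.

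The triangles in $B$ form four parallel copies of $D$. By (ii), the two copies nearest to $D$ are attached to every quadrilateral, and the other two are attached to triangles in every $T_i$. By (iii), both triangles in $T_i$ are attached to the quadrilateral in $T_i$. So $S_n$ is connected. It is orientable because $M_n$ is simply connected.

The surface meets each $e_i$ twice and misses $D$, so it has $2n$ vertices. It has $10n-8$ triangles and $n$ quadrilaterals, and hence $17n-12$ edges. Therefore
\[
\chi(S_n)=2n-(17n-12)+(11n-8)=4-4n,
\]
and
\[
q(S_n)=n,\qquad g(S_n)=2n-1 .
\]
This violates \eqref{eq:old} for every $n\ge3$. As a check on the genus, $S_n$ bounds a regular neighbourhood of the image of $D$. That image is a disc with $2n$ points identified, which is homotopy equivalent to a wedge of $2n-1$ circles.
\end{example}

\begin{example}[Genus five with three quadrilaterals]\label{ex:eleven}
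Take $n=3$, with diagonals $a_1a_2$, $a_2a_3$ and $a_3a_1$. This gives the gluing table below, in which tetrahedra $0,1,2$ are $T_1,T_2,T_3$. Each entry names the tetrahedron and the ordered face to which the given face is glued.

\begin{center}
\begin{tabular}{|r|r|r|r|r|}
\hline
tetrahedron & face $(012)$ & face $(013)$ & face $(023)$ & face $(123)$\\
\hline\hline
$0$ & $0(301)$ & $0(120)$ & $3(023)$ & $6(023)$\\
$1$ & $1(301)$ & $1(120)$ & $4(023)$ & $7(023)$\\
$2$ & $2(301)$ & $2(120)$ & $5(023)$ & $8(023)$\\
\hline
$3$ & $9(021)$ & $6(013)$ & $0(023)$ & $6(123)$\\
$4$ & $9(032)$ & $7(013)$ & $1(023)$ & $7(123)$\\
$5$ & $9(013)$ & $8(013)$ & $2(023)$ & $8(123)$\\
\hline
$6$ & $10(021)$ & $3(013)$ & $0(123)$ & $3(123)$\\
$7$ & $10(032)$ & $4(013)$ & $1(123)$ & $4(123)$\\
$8$ & $10(013)$ & $5(013)$ & $2(123)$ & $5(123)$\\
\hline
$9$ & $3(021)$ & $5(012)$ & $4(021)$ & $10(123)$\\
$10$ & $6(021)$ & $8(012)$ & $7(021)$ & $9(123)$\\
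\hline
\end{tabular}
\end{center}

\smallskip
In each of the tetrahedra $0,1,2$, the surface $S_3$ has a triangle at vertex $0$, a triangle at vertex $1$, and the quadrilateral separating $0,1$ from $2,3$. In every other tetrahedron it has two triangles at vertex $0$. Altogether it has $6$ vertices, $39$ edges, $22$ triangles and $3$ quadrilaterals. So $\chi(S_3)=-8$, and
\[
2g(S_3)=10>9=3q(S_3).
\]
\end{example}

\begin{remark}\label{rem:gap}
Both proofs of \eqref{eq:old} in \cite{JJST} make each triangle region simply connected by shrinking edges that join different boundary components of the region. Once this has been done in one region, the edges needed in the next may have become loops, and shrinking such a loop changes the topology of the surface.

This is unavoidable in $S_n$. It has two triangle regions: the two copies of $D$ nearest to $D$ form a sphere with $n$ holes, and the remaining triangles form a sphere with $2n$ holes. The procedure would have to shrink $(n-1)+(2n-1)=3n-2$ edges. But $S_n$ has only $2n$ vertices, so at most $2n-1$ edges can be shrunk without shrinking a loop.
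\end{remark}

\end{document}
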